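\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\title{Quasi-neutral limit of the Euler-Monge-Amp\`ere and Euler-Poisson systems for non-prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Loeper proved that the pressureless Euler-Poisson and Euler-Monge-Amp\`ere systems converge to the incompressible Euler equation, on the lifespan of the latter, when the initial density is $1+O(\eps^2)$ and the initial velocity is divergence-free up to $O(\eps)$. We show that for Euler-Monge-Amp\`ere the density may tend to $1$ at any rate, and the potential part of the velocity need only be bounded. This is false for Euler-Poisson. For both systems we obtain convergence in $H^s$, $s>d/2+1$, without loss of derivatives. We then consider Euler-Monge-Amp\`ere with an arbitrary initial density $\det D^2\psi_0$. The density stays uniformly bounded on a uniform time interval if and only if $D^2\psi_0>\frac12 I$, and in that case we identify the limit system.
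\end{abstract}

\section{Introduction}

We consider a pressureless fluid on the torus, with density $\rho$ and velocity $v$:
\begin{equation}\label{sys}
\partial_t\rho+\dv(\rho v)=0,\qquad
\partial_t v+v\cdot\nabla v=\eps^{-2}\mathcal E[\rho].
\end{equation}
The field is given by one of the two laws
\begin{align*}
&\mathcal E[\rho]=\nabla\Delta^{-1}(\rho-1)&&\text{for Euler-Poisson, }(EP_\eps),\\
&\mathcal E[\rho]=\nabla\psi-x,\quad \det D^2\psi=\rho&&\text{for Euler-Monge-Amp\`ere, }(EMA_\eps).
\end{align*}
Here $\psi$ is convex and $\psi-|x|^2/2$ is periodic. When the Debye length $\eps$ tends to $0$, the expected limit is the incompressible Euler equation
\[
\partial_t\bar v+P(\bar v\cdot\nabla\bar v)=0,\qquad \dv\bar v=0,\tag{$E$}
\]
where $P$ is the Leray projector. We ask how much preparation of the data this requires, and what happens without any.

\paragraph*{Geometric interpretation}
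The flow of $(EMA_\eps)$ is attracted, by a spring of stiffness $\eps^{-2}$, to the nearest volume preserving map \cite{Br1,BL}. The potential is exactly quadratic along each normal line, so normal oscillations have period $2\pi\eps$ whatever their amplitude. For $(EP_\eps)$ this is only true to leading order. The two systems therefore agree at small amplitude, but we shall see that they behave very differently at large amplitude.

\paragraph*{Related results}
Our starting point is the work of Loeper \cite[Theorems 2.1 and 3.3]{Lo}. He takes $d=2,3$, an integer $s\ge[d/2]+2$, a solution $\bar v\in L^\infty([0,T],H^{s+1})$ of $(E)$, and data such that
\begin{equation}\label{wp}
\|\rho_0^\eps-1\|_{H^{s-1}}=O(\eps^2),\qquad \|v_0^\eps-\bar v(0)\|_{H^s}=O(\eps).
\end{equation}
He proves that both systems propagate these bounds up to any time $T'<T$. For bounded velocities and $\rho_0^\eps-1=O(\eps)$, he obtains convergence on a short time interval, in $H^{s'}$ with $s'<s$. We know of no later improvement of this strong convergence result for $(EMA_\eps)$. For fixed $\eps$, Tadmor and Tan \cite{TT} found the critical threshold for radial solutions, and Liu and Luo \cite{LL} treated free boundaries.

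In weaker topologies, the modulated energy method applies to the kinetic versions of both systems \cite{Br2,BL}. In the Poisson case it covers oscillations of finite energy \cite{Ma} and Yudovich limits \cite{BIR}. For non-prepared data in two-fluid models, see \cite{BC}.

Several of our tools are classical. We write fluid equations as differential equations on a group of diffeomorphisms, following Ebin and Marsden \cite{EM} and Ebin \cite{Eb}; see \cite{He,In} for Euler-Poisson systems. Normal coordinates for a strong constraining force go back to \cite{RU,Tak}; see also \cite{DG}. In finite dimension, Froese and Herbst \cite{FH} averaged normal oscillations of unbounded energy, whose amplitude is $\eps^{1/2}$ in our scaling. Our use of Kelvin's theorem is that of the Lagrangian mean theory of Andrews and McIntyre \cite{AM}.

\paragraph*{Results}
Theorem \ref{euler} gives convergence to $(E)$ on its whole lifespan, for every $d\ge2$ and every real $s>d/2+1$, assuming only $\bar v\in C([0,T],H^s)$. For $(EMA_\eps)$, apart from $Pv_0^\eps\to\bar v(0)$, the only assumption is
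\[
\big(\eps+\|\rho_0^\eps-1\|_{H^{s-1}}\big)\big(1+\|(I-P)v_0^\eps\|_{H^s}\big)\longrightarrow0 .
\]
For bounded velocities this just says that $\rho_0^\eps\to1$. It is not enough for this quantity to be small. For $(EP_\eps)$ a stronger assumption is unavoidable.

Theorem \ref{general} treats $(EMA_\eps)$ with arbitrary data $(\rho_0,v_0)$, whose energy is in general of order $\eps^{-2}$. If $D^2\psi_0>\frac12I$, the density oscillates with amplitude of order one around an incompressible mean flow. This flow solves the averaged system \eqref{avg}, which reduces to $(E)$ for all velocities exactly when $\rho_0=1$. If the condition fails, all uniform bounds are lost by the time $\pi\eps$. If it fails strictly and $\rho_0\in C^{1,\alpha}$, the solution breaks down, at a time that we compute to leading order.

We do not determine the lifespan in the borderline case, nor the behavior beyond the lifespan of \eqref{avg}.

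Section 2 is devoted to the convergence to $(E)$, and Section 3 to arbitrary densities and to counterexamples.

\subsection{Notation}
We work on $\Td=\R^d/\mathbb Z^d$ with $d\ge2$, and we fix a real $s>d/2+1$. The $H^s$ norm is written $\|\cdot\|$. We set $Q=I-P=\nabla\Delta^{-1}\dv$ and $(Df)_{ij}=\partial_jf^i$. A \emph{gradient} is the gradient of a periodic function. A \emph{density} is a positive element of $H^{s-1}$ with mean $1$. Solutions $(\rho,v)$ of \eqref{sys} are continuous in time with values in $H^{s-1}\times H^s$, $\rho$ being a density, and $T_\eps$ denotes their lifespan. We put
\[
J_X=\det DX,\qquad \D=\{X\in\id+H^s:\ J_X>0\},\qquad \rho_X=(1/J_X)\circ X^{-1}.
\]
The mean over $\theta\in\R/2\pi\mathbb Z$ is written $\av{\cdot}$. If $k(t,\theta)$ is $2\pi$-periodic in $\theta$, an integration by parts gives, for $t\le T$,
\begin{equation}\label{osc}
\Big\|\int_0^t(k-\av k)(t',t'/\eps)\,dt'\Big\|\le C_T\,\eps\,\sup\big(\|k\|+\|\partial_tk\|\big).
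\end{equation}
Constants never depend on $\eps$. We often use that a smooth map is bounded, with any given number of its derivatives, on some $\delta$-neighborhood of a compact set.

\section{Convergence to the incompressible Euler equation}

\subsection{Result}

\begin{theo}\label{euler}
Let $\bar v\in C([0,T],H^s)$ solve $(E)$, with $T<\infty$. Given initial data $(\rho_0^\eps,v_0^\eps)$, set
\[
r_\eps=\|\rho_0^\eps-1\|_{H^{s-1}},\qquad q_\eps=\|Qv_0^\eps\|,\qquad \beta_\eps=\|Pv_0^\eps-\bar v(0)\|,
\]
\[
\gamma_\eps=\begin{cases}(\eps+r_\eps)(1+q_\eps)&\text{for }(EMA_\eps),\\
\eps\,(1+q_\eps+r_\eps/\eps)^2&\text{for }(EP_\eps).\end{cases}
\]
Assume that $\beta_\eps+\gamma_\eps\to0$. Then $T_\eps>T$ for small $\eps$, and the following holds uniformly on $[0,T]$.
\begin{enumerate}
\item $\|\rho^\eps-1\|_{H^{s-1}}+\eps\|Qv^\eps\|\le C(r_\eps+\eps q_\eps+\eps^2)$.
\item $Pv^\eps$ converges to $\bar v$, and the flow of $v^\eps$ converges to that of $\bar v$, in $H^s$. Moreover $v^\eps\to\bar v$ in the sense of distributions on $(0,T)\times\Td$.
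\item If $\bar v\in L^\infty([0,T],H^{s+1})$, then $\|Pv^\eps-\bar v\|\le C(\beta_\eps+\gamma_\eps)$.
\end{enumerate}
\end{theo}

{\it Remark 1.} Under \eqref{wp} we have $\beta_\eps+\gamma_\eps=O(\eps)$, and points 1 and 3 give back Theorems 2.1 and 3.3 of \cite{Lo}. We still have $\gamma_\eps=O(\eps)$ for the non-prepared data of \cite{Lo}.

{\it Remark 2.} For $(EMA_\eps)$ one may take $r_\eps=o(1)$ with $q_\eps=O(1)$, or $r_\eps=O(\eps)$ with $q_\eps=o(1/\eps)$.

\subsection{Preliminary results}

We use two groups of known facts. The first concerns diffeomorphisms \cite{IKT,BV}. The set $\D$ is open in $\id+H^s$ and is a topological group of $C^1$ diffeomorphisms of $\R^d$. For $0\le\sigma\le s$, composition is continuous from $H^\sigma\times\D$ to $H^\sigma$, so the operators $f\mapsto f\circ X^{\pm1}$ are locally uniformly bounded. Locally in $\D$,
\begin{equation}\label{comp}
\|f\circ X-f\circ Y\|\le C\|f\|_{H^{s+1}}\|X-Y\|.
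\end{equation}
The flow of a field in $C([0,T],H^s)$ belongs to $C^1([0,T],\D)$.

The second concerns the Monge-Amp\`ere equation. For each density $\rho$ there is a convex solution $\psi=\psi[\rho]$ of $\det D^2\psi=\rho$ with $\psi-|x|^2/2$ periodic. It is unique up to a constant and is $C^{2,\alpha}$ for some $\alpha>0$; see \cite{Co,Ca} and \cite[Theorems 3.1 and 3.5]{Lo}. A $C^{2,\alpha}$ solution of a smooth nonlinear elliptic equation of second order, with right-hand side in $H^\sigma$, $\sigma>0$, is locally in $H^{\sigma+2}$ \cite[Chapters 2--3]{Tay}. Hence $\nabla\psi[\rho]\in\D$. By Legendre duality,
\[
a[\rho]:=(\nabla\psi[\rho])^{-1}-\id
\]
is a gradient in $H^s$, and $I+Da[\rho]>0$.

For vector fields $f,g$ we define
\[
\Gamma(f,g)=P(Dg^Tf),\qquad \Theta(f,g)=\nabla\Delta^{-1}\vartheta(Df,Dg),
\]
where $\vartheta(F_1,F_2)=\tr(F_1F_2)-\tr F_1\tr F_2$. If $f,g$ are divergence-free, then $\Theta(f,g)=Q(f\cdot\nabla g)$. The map $\Gamma$ is antisymmetric, because $Dg^Tf+Df^Tg=\nabla(f\cdot g)$. The curl of $Dg^Tf$ has entries $\partial_kf\cdot\partial_jg-\partial_jf\cdot\partial_kg$, and $H^{s-1}$ is an algebra. Thus $\Gamma$ and $\Theta$ are bounded from $H^s\times H^s$ to $H^s$.

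A subscript $X\in\D$ on $P,Q,\Gamma,\Theta$ denotes conjugation by $X$; for example
\[
\Gamma_X(f,g)=\Gamma(f\circ X^{-1},g\circ X^{-1})\circ X.
\]
We call $z$ \emph{tangent} at $X$ if $Q_Xz=0$, and \emph{normal} at $X$ if $P_Xz=0$. Finally we set
\[
K_Xz=P(DX^Tz)=Pz+\Gamma(z,X-\id),\qquad L_Xz=K_Xz+\nabla\Delta^{-1}(\cof DX:Dz).
\]

\begin{lemme}\label{smooth}
The operator $L_X$ is an isomorphism of $H^s$, and
\begin{equation}\label{conj}
P_X=L_X^{-1}K_X,\qquad \Gamma_X=L_X^{-1}\Gamma .
\end{equation}
The operators $L_X^{-1},P_X,\Gamma_X,\Theta_X$ depend smoothly on $X\in\D$, in operator norm.
\end{lemme}

\begin{proof}
Write $\tilde z=z\circ X^{-1}$. By the chain rule, $DX^Tz$ is a gradient if and only if $\tilde z$ is one, and $\cof DX:Dz=J_X(\dv\tilde z)\circ X$. The equation $L_Xz=h$ is therefore equivalent to
\[
P\tilde z=K_{X^{-1}}\big((Ph)\circ X^{-1}\big),\qquad \dv\tilde z=(J_X^{-1}\dv h)\circ X^{-1}.
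\]
The first right-hand side is in $H^s$. The second is in $H^{s-1}$ and has mean zero. So there is exactly one solution in $H^s$. The same two observations give \eqref{conj} and
\[
L_X\Theta_X(f,g)=\nabla\Delta^{-1}\Big(J_X\,\vartheta\big(Df(DX)^{-1},Dg(DX)^{-1}\big)\Big).
\]
Smoothness follows, since $L_X$ is polynomial in $X-\id$ and inversion is smooth in the algebra $H^{s-1}$.
\end{proof}

For a gradient $n$ we write $S_nz=\Gamma(z,n)=P(Dn\,z)$. This operator is self-adjoint on $PL^2$. The next lemma is what allows large amplitudes.

\begin{lemme}\label{invert}
If $n\in H^s$ is a gradient and $I+Dn>0$, then $I+S_n$ is an isomorphism of $PH^s$ and of $H^s$.
\end{lemme}

\begin{proof}
Take $\kappa>0$ with $I+cDn\ge\kappa I$ for all $c\in[0,1]$. For divergence-free $z$ we have
\begin{equation}\label{coer}
\|(I+cS_n)z\|_{L^2}\ge\kappa\|z\|_{L^2}.
\end{equation}
Let $n'$ be a mollification of $n$ such that $S_{n-n'}$ has norm at most $\kappa/2$ on $H^s$. Then \eqref{coer} also holds for $n'$, and we apply it to $(1-\Delta)^{s/2}z$. The commutator of $(1-\Delta)^{s/2}$ with the smooth matrix $Dn'$ has order $s-1$, so
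\[
\|(I+cS_n)z\|\ge\tfrac\kappa2\|z\|-C\|z\|_{H^{s-1}} .
\]
Interpolation and \eqref{coer} yield $\|z\|\le C\|(I+cS_n)z\|$ uniformly in $c$. The continuity method gives invertibility on $PH^s$. Invertibility on $H^s$ follows because $S_n$ takes its values in $PH^s$.
\end{proof}

For $X\in\D$, let $\eta(X)=\nabla\psi[\rho_X]\circ X$. We have the polar factorization
\begin{equation}\label{polar}
X=(\id+n)\circ\eta,\qquad J_\eta=1,\qquad n\text{ a gradient},\qquad I+Dn>0,
\end{equation}
with $n=a[\rho_X]$. By the uniqueness of $\psi$, these properties determine $\eta$ and $n$.

\begin{prop}\label{polarsmooth}
The map $X\mapsto\eta(X)$ is smooth on $\D$. The map $\rho\mapsto a[\rho]$ is continuous from densities to $H^s$, and $\|a[\rho]\|\le C\|\rho-1\|_{H^{s-1}}$ near $\rho=1$.
\end{prop}

\begin{proof}
Apart from the open condition $I+Dn>0$, \eqref{polar} is equivalent to
\[
K_\eta(\eta-X)+\nabla\Delta^{-1}(J_\eta-1)=0 .
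\]
The derivative of the left-hand side with respect to $\eta$ is
\[
z\mapsto L_\eta z+\Gamma(z,X-\eta)=L_\eta\big(z+\Gamma_\eta(z,n\circ\eta)\big).
\]
It is invertible by Lemmas \ref{smooth} and \ref{invert}, so the implicit function theorem applies.

The derivative of $Y\mapsto J_Y$ has the right inverse $L_Y^{-1}\nabla\Delta^{-1}$ on functions of mean zero. Near any density $\rho_*$ there is thus a smooth map $\rho\mapsto Y_\rho\in\D$ with $J_{Y_\rho}=\rho$ and $Y_{\rho_*}=\nabla\psi[\rho_*]$. For $X=Y_\rho^{-1}$ we have $a[\rho]=(X-\eta(X))\circ\eta(X)^{-1}$, which is continuous in $\rho$. For $\rho_*=1$ this formula gives $\|a[\rho]\|\le C\|X-\id\|\le C\|\rho-1\|_{H^{s-1}}$.
\end{proof}

\subsection{Proof of Theorem \ref{euler}}

\subsubsection{Heuristics}
Over one period, the normal displacement $X-\eta$ describes an ellipse. Its velocity is large. By Kelvin's theorem, however, this velocity acts on $\eta$ only through the area of the ellipse divided by $\eps$. If the initial velocity is bounded, the ellipse has width $O(\eps)$. For $(EMA_\eps)$ it remains that thin, because the period does not depend on the amplitude. We shall use the two axes, suitably rescaled, as unknowns.

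\subsubsection{Reformulation with new unknowns}
We drop the index $\eps$. Define $X(t)$ by $\dot X=v\circ X$ and $X(0)=X_0:=\id+a[\rho_0]$. Then $\rho=\rho_X$, and \eqref{sys} is equivalent to
\begin{equation}\label{newton}
\ddot X=-\eps^{-2}G(X),\qquad G(X)=-\mathcal E[\rho_X]\circ X .
\end{equation}
Here $G(X)=X-\eta(X)$ for $(EMA_\eps)$, and $G(X)=L_X^{-1}\nabla\Delta^{-1}(J_X-1)$ for $(EP_\eps)$. Both maps are smooth on $\D$. Hence every datum has a unique maximal solution. It can be continued as long as $X$ stays in a small enough neighborhood of a compact subset of $\D$, since $\ddot X$ is then bounded.

Set $\eta=\eta(X)$, so that $\eta(0)=\id$, and
\[
\xi=\dot\eta,\qquad N=X-\eta,\qquad U=P_\eta\dot X,\qquad W=Q_\eta\dot X,\qquad S=\Gamma_\eta(\cdot,N).
\]
At $\eta$, the fields $\xi,U$ are tangent and the fields $N,W$ are normal. Differentiating $K_\eta z=0$, respectively $\tr(Dz(D\eta)^{-1})=0$, gives
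\begin{equation}\label{gauss}
P_\eta\dot z=\Gamma_\eta(\xi,z)\ \text{ for normal }z(t),\qquad
Q_\eta\dot z=\Theta_\eta(\xi,z)\ \text{ for tangent }z(t).
\end{equation}
Since $\dot X=\xi+\dot N=U+W$, it follows that $U=(I+S)\xi$ and
\[
\dot N=W+\Gamma_\eta(\xi,N),\qquad
\dot W=-\eps^{-2}Q_\eta G(X)+\Gamma_\eta(\xi,W)-\Theta_\eta(\xi,U).
\]
We extend all operators to complex fields. The unknown $Z=N+i\eps W$ satisfies
\begin{equation}\label{Z}
\dot Z+\frac i\eps Z=\Gamma_\eta(\xi,Z)-i\eps\,\Theta_\eta(\xi,U)-\frac i\eps\big(Q_\eta G(X)-N\big).
\end{equation}
The last term vanishes for $(EMA_\eps)$.

Let $\theta=t/\eps$ and choose $\mu,\nu>0$ with $\mu\nu=\eps$. We define real fields $A,B$ by $e^{i\theta}Z=\mu A+i\nu B$, that is,
\begin{equation}\label{AB}
N=\mu A\cos\theta+\nu B\sin\theta,\qquad \eps W=-\mu A\sin\theta+\nu B\cos\theta .
\end{equation}
Initially $A(0)=a[\rho_0]/\mu$ and $B(0)=\mu\,Q(v_0\circ X_0)$. The antisymmetry of $\Gamma$ gives the cancellation on which the paper rests:
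\begin{equation}\label{cancel}
\Gamma_\eta(W,N)=\Gamma_\eta(B,A).
\end{equation}

As $\ddot X$ is normal at $X$, we have $\frac d{dt}K_X\dot X=\Gamma(\dot X,\dot X)+K_X\ddot X=0$. This is Kelvin's theorem:
\begin{equation}\label{kelvin}
K_X\dot X=m_0:=K_{X_0}\big((Pv_0)\circ X_0\big),\qquad\text{hence}\qquad (Pv)\circ X=L_X^{-1}m_0 .
\end{equation}
Now $K_X\dot X=K_\eta\dot X+\Gamma(U+W,N)$. Applying $L_\eta^{-1}$ and using \eqref{conj} and \eqref{cancel}, we find $L_\eta^{-1}m_0=(I+S)U+\Gamma_\eta(B,A)$. By Lemma \ref{invert}, for both systems,
\begin{equation}\label{slow1}
\dot\eta=\xi=(I+S)^{-1}U,\qquad U=(I+S)^{-1}\big(L_\eta^{-1}m_0-\Gamma_\eta(B,A)\big).
\end{equation}
For $(EMA_\eps)$, equation \eqref{Z} becomes
\begin{equation}\label{slow2}
\begin{aligned}
\dot A&=\Gamma_\eta(\xi,A)+\nu\sin\theta\;\Theta_\eta(\xi,U),\\
\dot B&=\Gamma_\eta(\xi,B)-\mu\cos\theta\;\Theta_\eta(\xi,U).
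\end{aligned}
\end{equation}
The system \eqref{slow1}--\eqref{slow2} is exact, and $1/\eps$ appears in it only through the phase $\theta$.

Kelvin's theorem also holds for $(E)$. Thus the flow $\bar X$ of $\bar v$ solves
\begin{equation}\label{eulerlag}
\partial_t\bar X=L_{\bar X}^{-1}\bar v(0).
\end{equation}

\subsubsection{A priori estimates}
We take $\mu^2=(\eps+r)/(1+q)$ for $(EMA_\eps)$, and $\mu^2=\eps$ for $(EP_\eps)$. In both cases $\mu^2$, $\nu^2$ and $\eps+r+\eps q$ are at most $\gamma$, and we may assume $\gamma\le1$. Proposition \ref{polarsmooth} gives $\|N(0)\|\le Cr$. Moreover
\[
W(0)=Q\big((Qv_0)\circ X_0\big)+(Q-Q_{X_0})\big((Pv_0)\circ X_0\big)=O(q+r).
\]
Therefore
\begin{equation}\label{init}
\|Z(0)\|\le C(r+\eps q),\qquad \|A(0)\|+\|B(0)\|\le C\sqrt\gamma,\qquad \|m_0-\bar v(0)\|\to0 .
\end{equation}

Fix $\delta>0$, small in terms of the compact set $\bar X([0,T])$. We work on the largest interval starting at $0$ and contained in $[0,T]\cap[0,T_\eps)$ on which
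\begin{equation}\label{boot}
\|\eta-\bar X\|+\|A\|+\|B\|\le\delta .
\end{equation}
There $\|Z\|\le\|A\|+\|B\|\le\delta$ and $\eps\|A\|\|B\|\le\|Z\|^2$. For $(EP_\eps)$ we also have $\|Z\|^2\le\eps\delta^2$. Put $M=L_\eta^{-1}m_0$ and $\Theta_0=\Theta_\eta(M,M)$. By \eqref{slow1},
\begin{equation}\label{close}
\|\xi-M\|+\|U-M\|+\|\Theta_\eta(\xi,U)-\Theta_0\|\le C\big(\|Z\|+\|A\|\|B\|\big).
\end{equation}
In particular $\dot\eta$, $\Theta_0$ and $\dot\Theta_0$ are bounded.

\paragraph*{The amplitude}
For $(EP_\eps)$, the formula for $G$ and the identity $J_\eta=1$ give $G(\eta)=0$ and $DG(\eta)=Q_\eta$. So
\[
Q_\eta G(X)-N=\mathcal B(N,N)+O(\|N\|^3),\qquad \mathcal B=\tfrac12Q_\eta D^2G(\eta),
\]
and $\mathcal B$, $\dot{\mathcal B}$ are bounded. For $(EMA_\eps)$ we set $\mathcal B=0$. In both cases \eqref{Z} and \eqref{close} give
\begin{equation}\label{Z2}
\dot Z+\frac i\eps Z=-i\eps\Theta_0-\frac i\eps\mathcal B(N,N)+O(\|Z\|),
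\end{equation}
and the right-hand side is bounded. With $Z^*=N-i\eps W$, we make the normal form substitution
\[
\tilde Z=Z+\eps^2\Theta_0-\tfrac14\mathcal B(Z,Z)+\tfrac12\mathcal B(Z,Z^*)+\tfrac1{12}\mathcal B(Z^*,Z^*).
\]
Up to errors $O(\|Z\|)$, the operator $\frac d{dt}+\frac i\eps$ multiplies the three quadratic terms by $-i/\eps$, $i/\eps$ and $3i/\eps$. Since $N=(Z+Z^*)/2$, their total contribution is $\frac i\eps\mathcal B(N,N)$. Hence
\[
\Big\|\frac d{dt}\big(e^{it/\eps}\tilde Z\big)\Big\|\le C(\|Z\|+\eps^2),\qquad \|Z\|\le2\|\tilde Z\|+C\eps^2 .
\]
Gronwall's lemma and \eqref{init} yield
\begin{equation}\label{estZ}
\|Z\|\le C(r+\eps q+\eps^2)\le C\gamma .
\end{equation}

\paragraph*{The axes}
We claim that
\begin{equation}\label{estAB}
\|A\|+\|B\|\le C\sqrt\gamma .
\end{equation}
For $(EP_\eps)$ this is the first inequality of \eqref{estZ} divided by $\sqrt\eps$. For $(EMA_\eps)$, \eqref{slow2} and \eqref{close} give
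\[
(\dot A,\dot B)=(\nu\sin\theta\,\Theta_0,\,-\mu\cos\theta\,\Theta_0)+O(\|A\|+\|B\|).
\]
The time integral of the first term is $O(\eps)$ by \eqref{osc}. Gronwall's lemma and \eqref{init} prove the claim.

\paragraph*{The mean flow}
By \eqref{close}, \eqref{estZ} and \eqref{estAB}, we have $\dot\eta=L_\eta^{-1}m_0+O(\gamma)$. Comparing with \eqref{eulerlag}, we get
\begin{equation}\label{esteta}
\|\eta-\bar X\|+\|X-\bar X\|+\|U-\partial_t\bar X\|\le C\big(\|m_0-\bar v(0)\|+\gamma\big)\longrightarrow0 .
\end{equation}
For small $\eps$, \eqref{boot} thus holds with $\delta/2$ in place of $\delta$. It follows that $T_\eps>T$ and that all these estimates hold on $[0,T]$.

\subsubsection{Convergence}
We have
\[
(\rho-1)\circ X=J_X^{-1}-J_\eta^{-1},\qquad (Qv)\circ X=Q_XW+(Q_X-Q_\eta)U,
\]
so \eqref{estZ} gives point 1. The flow of $v$ is $X\circ X_0^{-1}$, and $Pv=(L_X^{-1}m_0)\circ X^{-1}$. Both converge as stated, by \eqref{esteta} and the continuity of composition and inversion. If $\bar v$ is bounded in $H^{s+1}$, then \eqref{comp} gives $\|m_0-\bar v(0)\|\le C(\beta+r)$ and
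\[
\|Pv-\bar v\|\le C\|L_X^{-1}m_0-L_{\bar X}^{-1}\bar v(0)\|+C\|\bar v\circ\bar X-\bar v\circ X\|\le C(\beta+\gamma).
\]
This is point 3.

It remains to prove the weak convergence. For a test field $f(t,x)$, define the linear form $\ell_t(X)z=\int f(t,X)\cdot z\,J_X\,dx$. Then
\[
\iint f\cdot v=\int_0^T\ell_t(X)(U+W)\,dt .
\]
By \eqref{esteta}, the term in $U$ tends to $\iint f\cdot\bar v$. Regard $N$ in \eqref{AB} as a function of two independent variables $(t,\theta)$, and let $k=\ell_t(\eta+N)\partial_\theta N$. The term in $W$ is $\eps^{-1}\int_0^Tk(t,t/\eps)\,dt$. By \eqref{Z2} and \eqref{estZ}, the fields $\mu A$, $\nu B$ and their time derivatives are $O(\gamma)$. So $k$ and $\partial_tk$ are $O(\gamma)$. Next, $2\pi\av k$ is the integral of the one-form $\ell_t$ along the boundary of
\[
\{\eta+c_1\mu A+c_2\nu B:\ c_1^2+c_2^2\le1\}.
\]
Green's formula gives $|\av k|\le C\mu\nu\|A\|\|B\|\le C\eps\gamma$. By \eqref{osc}, the term in $W$ is $O(\gamma)$. Theorem \ref{euler} is proved. \hfill$\Box$

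\section{The Euler-Monge-Amp\`ere system with arbitrary data}

\subsection{Result}

The unknowns of the limit system are a divergence-free field $m$ and two gradients $a,b$, with $-I<Da<I$. By Lemma \ref{invert}, the operator $R_\theta=(I+\cos\theta\,S_a)^{-1}$ is bounded on $PH^s$. The system is
\begin{equation}\label{avg}
\left\{\begin{aligned}
&\partial_tm+P(u\cdot\nabla m+Du^Tm)=0,\\
&\partial_ta+Q(u\cdot\nabla a)=0,\\
&\partial_tb+Q(u\cdot\nabla b)=-\big\langle\cos\theta\;Q\big((R_\theta^2p)\cdot\nabla(R_\theta p)\big)\big\rangle,\\
&p=m-P(Da\,b),\qquad u=\av{R_\theta^2}\,p=(I-S_a^2)^{-3/2}p .
\end{aligned}\right.
\end{equation}
The last equality follows from the spectral theorem in $PL^2$, because $\av{(1+c\cos\theta)^{-2}}=(1-c^2)^{-3/2}$ for $|c|<1$. Here $a$ is the amplitude of the oscillation and $u$ is the mean velocity. The term $P(Da\,b)$ plays the role of the pseudomomentum of \cite{AM}.

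To a datum $(\rho_0,v_0)$ we associate $a_0=a[\rho_0]$, $X_0=\id+a_0$ and
\begin{equation}\label{avgdata}
m(0)=P\big(DX_0^T(v_0\circ X_0)\big),\qquad a(0)=a_0,\qquad b(0)=b_0:=Q(v_0\circ X_0).
\end{equation}
Let $\lambda$ be the maximum over $\Td$ of the largest eigenvalue of $Da_0$. We always have $Da_0>-I$, and
\[
\lambda<1\quad\Longleftrightarrow\quad D^2\psi[\rho_0]>\tfrac12I\ \text{ everywhere}.
\]

\begin{theo}\label{general}
Let $\rho_0$ be any density, let $v_0\in H^s$, and let $(\rho_0^\eps,v_0^\eps)\to(\rho_0,v_0)$ in $H^{s-1}\times H^s$. Let $(\rho^\eps,v^\eps)$ be the solutions of $(EMA_\eps)$ with these data, and $X^\eps$ the corresponding solutions of \eqref{newton}.
\begin{enumerate}
\item Suppose $\lambda<1$. Then \eqref{avg}--\eqref{avgdata} has a unique maximal solution in $C([0,T^*),H^s)$, with $T^*>0$, and $\liminf T_\eps\ge T^*$. Let $\bar\eta$ be the flow of $u$, and let $\chi=\id+\cos(t/\eps)\,a(t)$. Locally uniformly on $[0,T^*)$,
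\begin{gather}
\|\eta(X^\eps)-\bar\eta\|+\|X^\eps-\chi\circ\bar\eta\|\to0,\label{lagconv}\\
\|\rho^\eps-\rho_\chi\|_{H^{s-1}}+\|\eps v^\eps+\sin(t/\eps)\,a\circ\chi^{-1}\|\to0,\notag\\
\big\|Pv^\eps-P\big(((D\chi)^{-T}m)\circ\chi^{-1}\big)\big\|\to0 .\notag
\end{gather}
If the data do not depend on $\eps$, the error in \eqref{lagconv} is $O(\eps)$.
\item If $\rho_0=1$, then $u$ is the maximal solution of $(E)$ with datum $Pv_0$. If $\rho_0\not\equiv1$ and $\lambda<1$, then for all $v_0$ in a dense open subset of $H^s$, the field $u$ fails to satisfy $(E)$ at $t=0$.
\item Suppose $\lambda\ge1$, and let $\tau_*=\arccos(-1/\lambda)$. Then $\liminf T_\eps/\eps\ge\tau_*$ and
\[
\sup\big\{\|\rho^\eps(t)\|_{L^\infty}:\ 0\le t<\min(T_\eps,\eps\tau_*)\big\}\to\infty .
\]
If moreover $\lambda>1$ and $\rho_0\in C^{1,\alpha}$ for some $\alpha>0$, then $T_\eps/\eps\to\tau_*$.
\end{enumerate}
\end{theo}

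{\it Remark.} For radial data in $\R^d$, the condition $\lambda<1$ is the limit as $\eps\to0$ of the threshold of Tadmor and Tan \cite{TT}. Here no symmetry is assumed. The condition $\rho_0\in C^{1,\alpha}$ is automatic when $s>d/2+2$.

\subsection{Proof of Theorem \ref{general}}

\subsubsection{Averaging}
Let $y=(\eta,A,B,m_0)$. Together with $\dot m_0=0$, equations \eqref{slow1}--\eqref{slow2} read
\[
\dot y=F(y,t/\eps,\mu,\nu).
\]
By Lemma \ref{smooth}, $F$ is smooth on the open set $\Omega$ of all $(y,\theta,\mu,\nu)$ for which $\eta\in\D$, $\eta+N\in\D$, and $I+S$ is invertible on $H^s$. Here $N$ is given by \eqref{AB}, and no further constraint is imposed on $y$. We can therefore use Bogoliubov's averaging argument.

\begin{lemme}\label{bog}
Let $y^\eps$ come from solutions of $(EMA_\eps)$, with $\mu\nu=\eps$ and $(\mu,\nu)\to(\mu_0,\nu_0)$. Let $\bar y$ solve $\partial_t\bar y=\av F(\bar y,\mu_0,\nu_0)$ on $[0,T]$, with $(\bar y(t),\theta,\mu_0,\nu_0)\in\Omega$ for all $t,\theta$. If $y^\eps(0)\to\bar y(0)$, then $T_\eps>T$ for small $\eps$, and on $[0,T]$
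\[
\|y^\eps-\bar y\|\le C\big(\eps+|\mu-\mu_0|+|\nu-\nu_0|+\|y^\eps(0)-\bar y(0)\|\big).
\]
\end{lemme}

\begin{proof}
The points $(\bar y(t),\theta,\mu_0,\nu_0)$ form a compact subset of $\Omega$, near which $F$ has a bounded derivative. Let $k(t,\theta)=F(\bar y(t),\theta,\mu_0,\nu_0)$. As long as $\|y^\eps-\bar y\|\le\delta$, with $\delta$ small and fixed,
\[
\partial_t(y^\eps-\bar y)=(k-\av k)(t,t/\eps)+O\big(\|y^\eps-\bar y\|+|\mu-\mu_0|+|\nu-\nu_0|\big).
\]
Inequality \eqref{osc} and Gronwall's lemma give the stated bound, which is less than $\delta/2$ for small $\eps$. Meanwhile $X^\eps=\eta+N$ stays close to a compact subset of $\D$, so the solution continues beyond $T$.
\end{proof}

We take $(\mu,\nu)=(1,\eps)$, so that $(\mu_0,\nu_0)=(1,0)$. By Proposition \ref{polarsmooth},
\[
y^\eps(0)\to(\id,a_0,b_0,m(0)).
\]
If $\lambda<1$, Lemma \ref{invert} shows that this point lies in $\Omega$ for all $\theta$. Let $\bar y=(\bar\eta,\bar A,\bar B,m(0))$ be the solution of the averaged equation that starts there, on the maximal interval $[0,T^*)$ on which it has this property. The averaged equation is
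\begin{equation}\label{avglag}
\begin{gathered}
\partial_t\bar\eta=\av\xi,\qquad \partial_t\bar A=\Gamma_{\bar\eta}(\av\xi,\bar A),\\
\partial_t\bar B=\Gamma_{\bar\eta}(\av\xi,\bar B)-\av{\cos\theta\,\Theta_{\bar\eta}(\xi,U)},
\end{gathered}
\end{equation}
where $\xi$ and $U$ are given by \eqref{slow1} with $N=\bar A\cos\theta$.

This equation preserves the constraints. Indeed $\xi$ is tangent, so $J_{\bar\eta}=1$. By \eqref{conj},
\[
\frac d{dt}K_{\bar\eta}\bar A=\Gamma(\bar A,\av\xi)+\Gamma(\av\xi,\bar A)=0 .
\]
The same holds for $\bar B$, because $K_{\bar\eta}\Theta_{\bar\eta}=0$. Define $(m,a,b)$ by
\[
m\circ\bar\eta=L_{\bar\eta}^{-1}m(0),\qquad a\circ\bar\eta=\bar A,\qquad b\circ\bar\eta=\bar B .
\]
Then $m$ is divergence-free, $a$ and $b$ are gradients, and
\[
U=(R_\theta p)\circ\bar\eta,\qquad \xi=(R_\theta^2p)\circ\bar\eta,\qquad \av\xi=u\circ\bar\eta .
\]
By Lemma \ref{invert}, belonging to $\Omega$ for all $\theta$ is equivalent to $-I<Da<I$.

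For a gradient $n$ we have $\Gamma(u,n)=P(u\cdot\nabla n)$. So the equations for $\bar A,\bar B$ are equivalent to those for $a,b$ in \eqref{avg}. The equation for $m$ says that $K_{\bar\eta}(m\circ\bar\eta)$ is constant, since
\[
\frac d{dt}K_{\bar\eta}(m\circ\bar\eta)=P\Big(D\bar\eta^T\,\big(\partial_tm+u\cdot\nabla m+Du^Tm\big)\circ\bar\eta\Big).
\]
Thus $(m,a,b)$ solves \eqref{avg}. Conversely, composing a solution of \eqref{avg} with the flow of $u$ produces a solution of \eqref{avglag}. This proves uniqueness and maximality.

Lemma \ref{bog} now gives $\liminf T_\eps\ge T^*$ and \eqref{lagconv}, with the rate $\eps$ for fixed data. With \eqref{AB} it also gives $\|\eps\dot X^\eps+\sin(t/\eps)\bar A\|\to0$. The remaining limits follow from $\rho^\eps=\rho_{X^\eps}$, from \eqref{kelvin}, and from the continuity of composition and inversion, which is uniform at compact sets. Point 1 is proved.

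\subsubsection{Comparison with the Euler equation}
If $\rho_0=1$, then $\bar A=0$ and the equation for $\bar\eta$ is \eqref{eulerlag}. The equation for $\bar B$ is then linear, so it does not shorten the lifespan.

Assume now that $a_0\ne0$. We have $p_0:=p(0)=(I+S_{a_0})P(v_0\circ X_0)$, so $v_0\mapsto(p_0,b_0)$ is an isomorphism from $H^s$ onto $PH^s\times QH^s$. The defect
\[
\mathcal R(p_0,b_0)=\big(\partial_tu+P(u\cdot\nabla u)\big)\big|_{t=0}=P\,\partial_t^2\bar\eta(0)
\]
is a continuous polynomial map of $(p_0,b_0)$. It suffices to show that it is not identically zero.

Write $\partial_t\bar\eta=\Sigma L_{\bar\eta}^{-1}\big(m(0)-\Gamma(\bar B,\bar A)\big)$, where $\Sigma=\av{(I+S)^{-2}}$ depends only on $(\bar\eta,\bar A)$. Its initial value is $\Sigma_0=(I-S_{a_0}^2)^{-3/2}$. At $t=0$ and for fixed $p_0$, the fields
\[
\partial_t\bar\eta=u_0:=\Sigma_0p_0,\qquad \partial_t\bar A=S_{a_0}u_0,\qquad \partial_t\bar B-S_{b_0}u_0
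\]
do not depend on $b_0$. Therefore
\begin{align*}
\mathcal R(p_0,b_0)-\mathcal R(p_0,0)
&=-\Sigma_0\big(\Gamma(S_{b_0}u_0,a_0)+\Gamma(b_0,S_{a_0}u_0)\big)\\
&=\Sigma_0\big(S_{b_0}S_{a_0}-S_{a_0}S_{b_0}\big)\Sigma_0\,p_0 .
\end{align*}
The operator $\Sigma_0$ is invertible on $PL^2$. If $\mathcal R\equiv0$, then $S_{a_0}$ commutes on $PL^2$ with $S_b$ for every smooth gradient $b$, real or complex.

Write $a_0=\nabla\varphi$. Choose nonzero $j,k\in2\pi\mathbb Z^d$ with $\hat\varphi(j)\ne0$ and $j\cdot k=0$. Take $b=\nabla e^{ik\cdot x}$ and $w=k\,e^{ij\cdot x}$, and let $\Pi_l$ be the orthogonal projection onto $l^\perp$. At the frequency $2j+k$, the Fourier coefficient of $S_bS_{a_0}w$ vanishes, because $j\cdot k=0$. That of $S_{a_0}S_bw$ is
\[
\hat\varphi(j)\,|k|^2\,(j\cdot\Pi_{j+k}k)\,\Pi_{2j+k}j
=-\hat\varphi(j)\frac{|j|^2|k|^4}{|j|^2+|k|^2}\,\Pi_{2j+k}j\ne0 .
\]
Hence $\mathcal R\not\equiv0$, and point 2 is proved.

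\subsubsection{Breakdown}
In the time $\tau=t/\eps$, equation \eqref{newton} reads $X''=-G(X)$, and the data converge to $(X_0,0)$. Let
\[
Y(\tau)=\id+\cos\tau\;a_0 .
\]
For $\tau<\tau_*$ we have $DY>0$, so $\eta(Y)=\id$ and $Y$ is the solution with the limiting data. By continuous dependence, $(X^\eps,\partial_\tau X^\eps)\to(Y,Y')$ in $H^s$, locally uniformly on $[0,\tau_*)$. Since $\min J_{Y(\tau)}\to0$ as $\tau\to\tau_*$, the first two assertions of point 3 follow.

Let now $\lambda>1$ and $\rho_0\in C^{1,\alpha}$. Schauder estimates give $a_0=\nabla\varphi\in C^2$. We show that just after $\tau_*$ the map $Y$ has a fold which the force is too weak to undo.

For any density, $f=\psi-|x|^2/2$ is periodic with $\partial_i^2f\ge-1$, so $|\partial_if|\le1$. Thus $|G|\le\sqrt d$ pointwise, and in particular $|a_0|\le\sqrt d$. Let $h>0$ be small, and suppose that $T_\eps>\eps(\tau_*+h)$ along a sequence $\eps\to0$. From now on $X^\eps$ and $Y$ are taken at the time $\tau_*+h$. Write
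\[
\cos(\tau_*+h)=-1/\lambda-\kappa,\qquad \kappa=h\sin\tau_*+O(h^2),\qquad \sin\tau_*>0 .
\]
Taylor's formula, started at the time $\tau_*-h$, gives for small $\eps$
\begin{equation}\label{unif}
\|X^\eps-Y\|_{L^\infty}\le4\sqrt d\,h^2+o(1)\le C_1\kappa^2,
\end{equation}
with $C_1$ independent of $h$.

Let $x_0$ be a point where $Da_0$ has the eigenvalue $\lambda$, and let $V$ be the eigenspace. Let $\sigma$ be the reflection equal to $-I$ on $V$ and to $I$ on $V^\perp$. Fix $R>4C_1$, and let $\mathcal O$ be the closed ball of center $x_0$ and radius $R\kappa$. For $z\in V$, the $C^1$ function $z\cdot Da_0(x)z$ is maximal at $x_0$. On $\mathcal O$, the $V\times V$ block of $DY$ is therefore $-\kappa\lambda I+o(\kappa)$ as $h\to0$. The $V^\perp\times V^\perp$ block is bounded below by a positive constant. As $DY$ is symmetric, the mixed blocks cancel in $\sigma z\cdot DYz$. For small $h$ we obtain
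\begin{equation}\label{mono}
\sigma z\cdot DY(x)z\ge\tfrac\kappa2|z|^2\qquad(x\in\mathcal O,\ z\in\R^d).
\end{equation}

The function $|x|^2/2+\cos(\tau_*+h)\varphi(x)-Y(x_0)\cdot x$ attains its minimum over $\R^d$ at some point $x_1$. There $Y(x_1)=Y(x_0)$ and $DY(x_1)\ge0$. Taking $z\in V$ in \eqref{mono} shows that $x_1\notin\mathcal O$. For $x\in\partial\mathcal O$, \eqref{unif} and \eqref{mono} give
\[
(x-x_0)\cdot\sigma\big(X^\eps(x)-X^\eps(x_1)\big)\ge\tfrac12R^2\kappa^3-2C_1R\kappa^3>0 .
\]
By Brouwer's theorem, $X^\eps(x)=X^\eps(x_1)$ for some $x\in\mathcal O$. This contradicts the injectivity of $X^\eps$. Hence $\limsup T_\eps/\eps\le\tau_*+h$ for all small $h$, and Theorem \ref{general} is proved. \hfill$\Box$

\subsection{On the assumptions of Theorem \ref{euler}}

\paragraph*{The Monge-Amp\`ere case}
Here $\gamma_\eps=\eps+r_\eps+\eps q_\eps+r_\eps q_\eps$. If any one of the last three terms is only assumed to be small, the convergence of the flows can fail. Let $a,b$ be smooth gradients, as small as we like, with $\Gamma(b,a)\ne0$. Multiples of $\nabla\cos(2\pi x^1)$ and $\nabla\cos(2\pi(x^1+x^2))$ will do. In the three examples below $Pv_0^\eps=0$, so the Euler flow is the identity.
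\begin{itemize}
\item For the data $(\rho_{\id+a},0)$, the solution is $X^\eps=\id+\cos(t/\eps)\,a$.
\item For the data $(1,b/\eps)$, the solution is $X^\eps=\id+\sin(t/\eps)\,b$.
\item For the data $(\rho_{\id+\sqrt\eps\,a},\,b/\sqrt\eps)$, take $\mu=\nu=\sqrt\eps$. Then $y^\eps(0)\to(\id,a,b,0)$. By Lemma \ref{bog}, $X^\eps$ converges for short times to a flow whose initial velocity is $-\Gamma(b,a)\ne0$.
\end{itemize}

\paragraph*{The Poisson case}
For $(EP_\eps)$, the conditions $\rho_0^\eps\to1$ in $C^\infty$ and $v_0^\eps=0$ do not even give a uniform lifespan. The reason is the known breaking of cylindrical plasma oscillations \cite{Da,Ro}, and we recall the computation.

Write $x=(x',x'')$ with $x'\in[-\frac12,\frac12]^2$, and let $R=|x'|$. Take a nonzero $\zeta\ge0$ in $C_c^\infty(0,\frac12)$. By Gauss's law, $X=(w(t/\eps,\delta\zeta(R))\,x',x'')$ solves \eqref{newton} as long as $J_X=w\,\partial_R(Rw)$ is positive, provided that
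\[
2w''=w^{-1}-w,\qquad w(0,\alpha)=1+\alpha,\qquad w'(0,\alpha)=0 .
\]
The period of this oscillator is analytic in $\alpha$ and equals $\mathcal T(\alpha)=2\pi(1-\alpha^2/12+O(\alpha^3))$. Differentiating the periodicity relation gives, for every integer $k$,
\[
\partial_\alpha w(\tau+k\mathcal T,\alpha)=\partial_\alpha w(\tau,\alpha)-k\,\mathcal T'(\alpha)\,w'(\tau,\alpha).
\]
Fix $R$ with $\zeta(R)>0$ and $\zeta'(R)>0$. Since $w'(\pi/2,\alpha)=-\alpha+O(\alpha^2)$, at the time $\tau=\pi/2+k\mathcal T$ we get $\partial_R(Rw)\le2-ck\delta^3$ for small $\delta$, with $c>0$. Hence $T_\eps\le C\eps\delta^{-3}$. With $\delta=\eps^{1/4}$, the initial density tends to $1$ in $C^\infty$ and $T_\eps\to0$. For the same data, the solution of $(EMA_\eps)$ is global and periodic in time.

\end{document}
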